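\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\As}{\mathbf{As}}
\newcommand{\Loop}{\mathbf{Loop}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\Al}{\lambda A[[\lambda]]}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

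\title{Divisions of formal diffeomorphisms and a short proof\\
of the Fa\`a di Bruno coloop theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frabetti and Shestakov proved that formal diffeomorphisms with coefficients in
associative algebras form a proalgebraic loop, and found closed formulas for the
two codivisions of the coloop bialgebra which represents it. We give a short and
self-contained proof of their theorem. Both formulas are obtained by iterating
one fixed-point equation, and the coloop axioms follow without further
computation. No recursive operators, tree bijections or summation identities for
the Lagrange coefficients are needed.
\end{abstract}

{\em MSC:\/} 20N05, 16T30, 05A15
\medskip

{\em Keywords:\/} Loops; Coloops; Formal diffeomorphisms; Non-commutative
Lagrange inversion; \L ukasiewicz words.

\section{Introduction}

\subsection{Presentation of the theorem and of its proof}

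The series $\lambda+a_1\lambda^2+a_2\lambda^3+\cdots$ with coefficients in an
associative algebra $A$ can be substituted into one another. If $A$ is
commutative they form a group, whose coordinate ring is the Fa\`a di Bruno Hopf
algebra. In general substitution is not associative, but the equations
$a\circ c=b$ and $c\circ b=a$ still have unique solutions $c=a\backslash b$ and
$c=a/b$. The set $\Diff(A)$ of these series is thus a {\em loop}.

Motivated by renormalization with matrix-valued amplitudes, A.~Frabetti and
I.~P.~Shestakov \cite{FS} showed that the functor $\Diff$ is represented by a
{\em coloop bialgebra}, and computed its codivisions. The right one is expressed
by {\em Lagrange coefficients} $d_\ell$, and the left one by {\em labeled
Lagrange coefficients} $d_\ell^{\bfe}$. Their proof starts from the formulas and
verifies the four cocancellation axioms one at a time. It uses three families of
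recursive operators on a tensor algebra, a bijection with planar binary trees,
and several recurrences, one of which rests on the Chu-Vandermonde identity
\cite[\S\S 5.3--5.4]{FS}. To our knowledge it is the only proof of the two
formulas in the literature.
\medskip

In this paper we prove the same statement (Thm.~\ref{thm-main}) by computing the
divisions directly. If we write $a\backslash b=\lambda(1+W)$, the binomial
theorem turns the equation $a\circ(a\backslash b)=b$ into
$$
W=P_0+P_1W+P_2W^2+\cdots,
$$
where $b$ occurs only in $P_0$. Iterating this equation
(Lemma~\ref{lemma-iteration}) gives the left division, and the labels $\bfe$
merely record the choice between the two terms of $P_0=(b-a)/\lambda$. Next, one
instance of associativity survives in $\Diff(A)$ (Lemma~\ref{lemma-inverse}). It
gives $a/b=\lambda+(a-b)\circ(b\backslash\lambda)$, so the same iteration yields
the right division. Finally, the coloop axioms are the loop axioms for two
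generic series. The recurrences for $d_\ell$ on which the original treatment of
the right codivision relies come out as consequences
(Cor.~\ref{cor-recurrences}).

\subsection{Background: non-commutative Lagrange inversion}

The solution of $W=\sum P_mW^m$ as a sum over \L ukasiewicz words is classical.
It goes back to G.~Raney~\cite{Raney}, and for non-commuting coefficients to
I.~Gessel~\cite{Gessel} and to I.~Pak, A.~Postnikov and V.~Retakh~\cite{PPR}; see
\cite[\S 5]{NT}. Lemma~\ref{lemma-iteration} is this expansion with an arbitrary
first letter.

The numbers $d_\ell$ were found by C.~Brouder, A.~Frabetti and
C.~Krattenthaler~\cite{BFK} in the antipode of the non-commutative Fa\`a di Bruno
Hopf algebra, that is, in the inverse $b\backslash\lambda$. The argument closest
to ours is that of J.-C.~Novelli and J.-Y.~Thibon \cite[\S 6.2]{NT}, who recover
this inverse by counting ordered trees with a given skeleton. Our passage from
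$a\backslash b$ to $W$ is an algebraic counterpart of their passage from a tree
to its skeleton. What we add is that it works for an arbitrary right-hand side,
where it produces the labeled coefficients, and that it also gives the right
division.

The identity $a/b=a\circ(b\backslash\lambda)$ appears in \cite[\S 5.5]{FS}, where
it is deduced from the closed formulas. We prove it first, by a computation akin
to the usual check that an antipode axiom passes from generators to products. The
triangularity argument showing that $\Diff(A)$ is a loop is found in
\cite[\S 5.1]{FS} and in the work of J.~M.~P\'erez-Izquierdo
\cite[Prop.~2.1]{PI}. The passage from loops to coloops is the Yoneda argument of
B.~Eckmann and P.~Hilton~\cite{EH}, as adapted in \cite[\S 2.2]{FS}. Everything
we use is proved below.

\section{Loops and coloops}

\subsection{Loops}

A {\bf loop} is a set with a multiplication $\circ$ and a two-sided unit, in
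which the equations $a\circ c=b$ and $c\circ b=a$ have unique solutions for all
$a,b$. These are the {\bf left division} $c=a\backslash b$ and the {\bf right
division} $c=a/b$. Existence and uniqueness amount to the identities
\begin{equation}
\label{cancellation}
(a/b)\circ b=a=(a\circ b)/b,
\qquad
a\circ(a\backslash b)=b=a\backslash(a\circ b).
\end{equation}

\subsection{Coloop bialgebras}

Let $\As$ be the category of unital associative algebras over a field $\F$. Its
coproduct is the free product $\sqcup$, with canonical maps $i_1$ and $i_2$. For
two morphisms $a,b:H\to A$, we denote by $\langle a,b\rangle:H\sqcup H\to A$ the
morphism which restricts to $a$ and $b$ on the two factors. In terms of the
folding map $\mu=\langle\Id,\Id\rangle$, we have
$\langle a,b\rangle=\mu\,(a\sqcup b)$. We identify $H\sqcup\F$ and $\F\sqcup H$
with $H$.

\begin{definition}[\cite{FS}]
A {\bf coloop bialgebra} is an algebra $H$ with morphisms $\varepsilon:H\to\F$
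and $\Delta,\delta_r,\delta_l:H\to H\sqcup H$ such that
\begin{gather}
\label{counit}
(\varepsilon\sqcup\Id)\,\Delta=\Id=(\Id\sqcup\varepsilon)\,\Delta,
\\
\label{cocancel-right}
(\Id\sqcup\mu)\,(\delta_r\sqcup\Id)\,\Delta=i_1
=(\Id\sqcup\mu)\,(\Delta\sqcup\Id)\,\delta_r,
\\
\label{cocancel-left}
(\mu\sqcup\Id)\,(\Id\sqcup\delta_l)\,\Delta=i_2
=(\mu\sqcup\Id)\,(\Id\sqcup\Delta)\,\delta_l.
\end{gather}
It {\bf represents} a functor $Q:\As\to\Loop$ if there is a natural
identification $Q(A)=\Hom_{\As}(H,A)$ under which the unit is the composite of
$\varepsilon$ with $\F\to A$, and
\begin{equation}
\label{convolution}
a\circ b=\langle a,b\rangle\,\Delta,
\qquad
a/b=\langle a,b\rangle\,\delta_r,
\qquad
a\backslash b=\langle a,b\rangle\,\delta_l.
\end{equation}
The functor $Q$ is a {\bf proalgebraic loop} if moreover $H$ is an inductive
limit of finitely generated coloop bialgebras.
\end{definition}

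\section{Coloop of formal diffeomorphisms}

\subsection{The loop and its Taylor formula}

Let $A$ be an algebra in $\As$ and let $\lambda$ be a central variable. Infinite
sums are taken in the $\lambda$-adic topology of $A[[\lambda]]$. We denote by
$\calC_n^\ell$ the set of sequences $\bfn=(n_1,\dots,n_\ell)$ of positive
integers with sum $n$.

\begin{definition}
For $f=\sum_{n\geq0}f_n\lambda^{n+1}$ and $c$ in $\Al$, the {\bf composition} is
$$
f\circ c=\sum_{n\geq0}f_n\,c^{n+1}.
$$
It is left $A$-linear and continuous in $f$. The set $\Diff(A)$ of {\bf formal
diffeomorphisms} consists of the series $f\in\Al$ with $f_0=1$.
\end{definition}

For $f\in\Al$ and $m\geq0$, set
$$
f^{[m]}=\sum_{n\geq1}\binom{n+1}{m}f_n\,\lambda^n\ \in\ \Al.
$$
Any $c\in\Diff(A)$ can be written as $c=\lambda(1+W)$, with
$W=c^{[0]}=\sum_{n\geq1}c_n\lambda^n$. Expanding
$c^{n+1}=\lambda^{n+1}(1+W)^{n+1}$ for $n\geq1$ by the binomial theorem, we get
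the {\bf Taylor formula}
\begin{equation}
\label{taylor}
f\circ c=f_0\,c+\lambda\sum_{m\geq0}f^{[m]}\,W^m .
\end{equation}
In particular, for $a,c\in\Diff(A)$ and $n\geq1$, the coefficient of
$\lambda^{n+1}$ in $a\circ c$ is
\begin{equation}
\label{composition}
(a\circ c)_n=a_n+c_n+\sum_{\ell=1}^{n-1}\ \sum_{\bfn\in\calC_n^{\ell+1}}
\binom{n_1+1}{\ell}\,a_{n_1}c_{n_2}\cdots c_{n_{\ell+1}} .
\end{equation}

\begin{proposition}
\label{prop-loop}
The set $\Diff(A)$ is a loop with unit $\lambda$, functorially in $A$.
\end{proposition}

\begin{proof}
Clearly $\lambda$ is a two-sided unit. The double sum in (\ref{composition})
involves only coefficients of index less than $n$. So, if we prescribe $a\circ c$
and one of the two factors, the other factor exists and is unique, by induction
on $n$. An algebra morphism applied to the coefficients preserves $\lambda$ and
$\circ$, hence also the divisions.
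\end{proof}

\subsection{Lagrange coefficients and co-operations}

The two definitions of this section are those of \cite[\S 5.2]{FS}.

\begin{definition}
For $\ell\geq1$, let $\calM_\ell$ be the set of sequences
$\bfm=(m_1,\dots,m_\ell)$ of non-negative integers such that
$$
m_1+\cdots+m_j\geq j\quad\mbox{for $j<\ell$},
\qquad m_1+\cdots+m_\ell=\ell .
$$
For $\bfe\in\{1,2\}^\ell$, let $\calM_\ell^{\bfe}$ be the subset on which $m_i=0$
whenever $e_i=2$. It is empty if $e_1=2$. The {\bf Lagrange coefficients} and the
{\bf labeled Lagrange coefficients} are
$$
d_\ell(n_1,\dots,n_\ell)=\sum_{\bfm\in\calM_\ell}\prod_{i=1}^\ell\binom{n_i+1}{m_i},
\qquad
d_\ell^{\bfe}(n_1,\dots,n_\ell)=\sum_{\bfm\in\calM_\ell^{\bfe}}\prod_{i=1}^\ell\binom{n_i+1}{m_i}.
$$
We also set $d_0=1$ and $(-1)^{\bfe}=(-1)^{e_1+\cdots+e_\ell-\ell}$.
\end{definition}

For instance, $\calM_2=\{(2,0),(1,1)\}$ and $\calM_2^{(1,2)}=\{(2,0)\}$, so that
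$d_2(1,1)=5$ and $d_2^{(1,2)}(1,1)=1$.

\begin{definition}
\label{def-FdB}
The {\bf Fa\`a di Bruno coloop bialgebra} is the free algebra
$H=\F\langle x_1,x_2,\dots\rangle$ with the following morphisms, where
$x_n=x_n^{(1)}$ and $y_n=x_n^{(2)}$ denote the two copies of the generators in
$H\sqcup H$. For $n\geq1$, we set $\varepsilon(x_n)=0$ and
\begin{align*}
\Delta(x_n)&=x_n+y_n+\sum_{\ell=1}^{n-1}\ \sum_{\bfn\in\calC_n^{\ell+1}}
\binom{n_1+1}{\ell}\,x_{n_1}y_{n_2}\cdots y_{n_{\ell+1}},
\\
\delta_r(x_n)&=x_n-y_n+\sum_{\ell=1}^{n-1}(-1)^\ell\sum_{\bfn\in\calC_n^{\ell+1}}
d_\ell(n_1,\dots,n_\ell)\,(x_{n_1}-y_{n_1})\,y_{n_2}\cdots y_{n_{\ell+1}},
\\
\delta_l(x_n)&=y_n-x_n+\sum_{\ell=1}^{n-1}(-1)^\ell\sum_{\bfn\in\calC_n^{\ell+1}}\
\sum_{\bfe\in\{1,2\}^\ell}(-1)^{\bfe}\,d_\ell^{\bfe}(n_1,\dots,n_\ell)
\\
&\hspace{6cm}\times
x_{n_1}^{(e_1)}\cdots x_{n_\ell}^{(e_\ell)}\,(y_{n_{\ell+1}}-x_{n_{\ell+1}}).
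\end{align*}
\end{definition}

For instance, with $u_n=x_n-y_n$ and $v_n=y_n-x_n$, we have
\begin{align*}
\delta_r(x_3)&=u_3-2u_1y_2-3u_2y_1+5u_1y_1^2,
\\
\delta_l(x_3)&=v_3-2x_1v_2-3x_2v_1+5x_1^2v_1-x_1y_1v_1.
\end{align*}

\subsection{Two lemmas on substitution}

The first lemma shows where the sets $\calM_\ell$ come from.

\begin{lemma}
\label{lemma-iteration}
Let $W$, $P_m$ and $F_m$, for $m\geq0$, be series in $\Al$, and suppose that
$W=\sum_{m\geq0}P_mW^m$. Then
$$
\sum_{m\geq0}F_mW^m=F_0+\sum_{\ell\geq1}\ \sum_{\bfm\in\calM_\ell}
F_{m_1}P_{m_2}\cdots P_{m_\ell}\,P_0 .
$$
\end{lemma}

\begin{proof}
We repeatedly replace the leftmost $W$ by $\sum P_mW^m$. Let $\calN_\ell$ be the
set of sequences of $\ell$ non-negative integers with $m_1+\cdots+m_j\geq j$ for
all $j\leq\ell$. Put $h(\bfm)=m_1+\cdots+m_\ell-\ell$, so that $\calM_\ell$ is
the subset of $\calN_\ell$ where $h=0$, and set
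$$
R_\ell=\sum_{\bfm\in\calN_\ell}F_{m_1}P_{m_2}\cdots P_{m_\ell}\,W^{h(\bfm)+1}.
$$
The left-hand side of the statement is $F_0+R_1$. In $R_\ell$, substitute
$W^{h(\bfm)+1}=\sum_{k\geq0}P_kW^{h(\bfm)+k}$. The pairs $(\bfm,k)$ with
$h(\bfm)+k\geq1$ are exactly the elements of $\calN_{\ell+1}$, and their terms
add up to $R_{\ell+1}$. The other pairs have $h(\bfm)=k=0$. Hence
$$
R_\ell=\sum_{\bfm\in\calM_\ell}F_{m_1}P_{m_2}\cdots P_{m_\ell}\,P_0+R_{\ell+1}.
$$
Since $R_\ell$ is divisible by $\lambda^\ell$, it tends to $0$, and the formula
follows.
\end{proof}

The second lemma reduces the right division to the left one.

\begin{lemma}
\label{lemma-inverse}
Let $b,g\in\Diff(A)$ satisfy $b\circ g=\lambda$. Then $(f\circ b)\circ g=f$ for
any $f\in\Al$.
\end{lemma}

\begin{proof}
For any $f\in\Al$, the ordinary product of $f$ and $b$ is
$fb=\sum_{n,k}f_nb_k\lambda^{n+k+2}$. Since $\lambda$ is central, we have
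$$
(fb)\circ g=\sum_{n,k\geq0}f_n\,b_k\,g^{k+1}g^{n+1}
=\sum_{n\geq0}f_n\,(b\circ g)\,g^{n+1}=\lambda\,(f\circ g).
$$
By induction, $b^{n+1}\circ g=\lambda^{n+1}$ for all $n\geq0$. Therefore
$(f\circ b)\circ g=\sum_n f_n\,(b^{n+1}\circ g)=f$.
\end{proof}

\subsection{Representability of the diffeomorphisms loop}

Since $H$ is free, we can identify a series $a\in\Diff(A)$ with the morphism
$H\to A$ given by $x_n\mapsto a_n$, naturally in $A$. Then $\langle a,b\rangle$
is the substitution $x_n\mapsto a_n$, $y_n\mapsto b_n$.

\begin{theorem}[Frabetti-Shestakov]
\label{thm-main}
The algebra $H$ of Def.~\ref{def-FdB} is a coloop bialgebra. It represents the
functor $\Diff:\As\to\Loop$, which is a proalgebraic loop. In particular, for
$a,b\in\Diff(A)$ and $n\geq1$, we have
\begin{align}
\label{right-division}
(a/b)_n&=a_n-b_n+\sum_{\ell=1}^{n-1}(-1)^\ell\sum_{\bfn\in\calC_n^{\ell+1}}
d_\ell(n_1,\dots,n_\ell)\,(a_{n_1}-b_{n_1})\,b_{n_2}\cdots b_{n_{\ell+1}},
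\\
\label{left-division}
(a\backslash b)_n&=b_n-a_n+\sum_{\ell=1}^{n-1}(-1)^\ell\sum_{\bfn\in\calC_n^{\ell+1}}\
\sum_{\bfe\in\{1,2\}^\ell}(-1)^{\bfe}\,d_\ell^{\bfe}(n_1,\dots,n_\ell)
\\
\nonumber
&\hspace{6cm}\times
c_{n_1}^{(e_1)}\cdots c_{n_\ell}^{(e_\ell)}\,(b_{n_{\ell+1}}-a_{n_{\ell+1}}),
\end{align}
where $c^{(1)}=a$ and $c^{(2)}=b$.
\end{theorem}

\begin{proof}
i) {\em Left division.} Write $a\backslash b=\lambda(1+W)$. By (\ref{taylor}),
the equation $a\circ(a\backslash b)=b$ reads $W+\sum_m a^{[m]}W^m=b^{[0]}$, that
is,
\begin{equation}
\label{fixed-point}
W=\sum_{m\geq0}P_mW^m
\qquad\mbox{with}\qquad
P_m=-\sum_{n\geq1}\binom{n+1}{m}\,(a_n-\delta_{m,0}\,b_n)\,\lambda^n,
\end{equation}
where $\delta_{m,0}$ is the Kronecker symbol. Lemma~\ref{lemma-iteration} with
$F_m=P_m$ gives
$$
W=P_0+\sum_{\ell\geq1}\ \sum_{\bfm\in\calM_\ell}P_{m_1}\cdots P_{m_\ell}\,P_0 .
$$
Let us expand the product and take the coefficient of $\lambda^n$. We choose the
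degrees $\bfn\in\calC_n^{\ell+1}$ of the $\ell+1$ factors. The last factor gives
$b_{n_{\ell+1}}-a_{n_{\ell+1}}$. For $i\leq\ell$, the $i$th factor gives
$-\binom{n_i+1}{m_i}$ times either $a_{n_i}$ (set $e_i=1$) or $-b_{n_i}$ (set
$e_i=2$), and the second choice is available exactly when $m_i=0$. Thus, for
fixed $\bfn$ and $\bfe$, the sign is $(-1)^\ell(-1)^{\bfe}$ and $\bfm$ runs over
$\calM_\ell^{\bfe}$. This is (\ref{left-division}).
\medskip

\noindent
ii) {\em Right division.} Now let $g=b\backslash\lambda=\lambda(1+W)$. By
Lemma~\ref{lemma-inverse} applied to $f=a/b$, and then by (\ref{taylor}) applied
to $f=a-b$, for which $f_0=0$, we have
$$
a/b=a\circ g=\lambda+(a-b)\circ g
=\lambda+\lambda\sum_{m\geq0}(a-b)^{[m]}\,W^m .
$$
Equation (\ref{fixed-point}), written for the pair $(b,\lambda)$ in place of
$(a,b)$, says that $W=\sum_m P_mW^m$ with $P_m=-b^{[m]}$ for all $m\geq0$. So
Lemma~\ref{lemma-iteration} with $F_m=(a-b)^{[m]}$ gives
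$$
\sum_{n\geq1}(a/b)_n\,\lambda^n=(a-b)^{[0]}+\sum_{\ell\geq1}(-1)^\ell
\sum_{\bfm\in\calM_\ell}(a-b)^{[m_1]}\,b^{[m_2]}\cdots b^{[m_\ell]}\,b^{[0]} .
$$
The coefficient of $\lambda^n$ in this identity is (\ref{right-division}).
\medskip

\noindent
iii) {\em Coloop axioms.} Formulas (\ref{composition}), (\ref{right-division})
and (\ref{left-division}) say that (\ref{convolution}) holds for every $A$, and
$\varepsilon$ corresponds to the unit $\lambda$. Hence (\ref{counit}) is the unit
law for the element $\Id\in\Diff(H)$.

Consider the elements $x=i_1$ and $y=i_2$ of $\Diff(H\sqcup H)$. As
$\langle x,y\rangle=\Id$, equation (\ref{convolution}) gives $\Delta=x\circ y$,
$\delta_r=x/y$ and $\delta_l=x\backslash y$. For any morphism
$\phi:H\to H\sqcup H$, restricting to the two factors shows that
$$
(\Id\sqcup\mu)\,(\phi\sqcup\Id)=\langle\phi,y\rangle,
\qquad
(\mu\sqcup\Id)\,(\Id\sqcup\phi)=\langle x,\phi\rangle .
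$$
By (\ref{convolution}) again, the axioms (\ref{cocancel-right}) and
(\ref{cocancel-left}) therefore read
$$
(x/y)\circ y=x=(x\circ y)/y,
\qquad
x\circ(x\backslash y)=y=x\backslash(x\circ y).
$$
These are the identities (\ref{cancellation}) in the loop $\Diff(H\sqcup H)$ of
Prop.~\ref{prop-loop}. Finally, the co-operations on $x_n$ involve only
generators of index at most $n$, so $H$ is the union of the finitely generated
coloop bialgebras $\F\langle x_1,\dots,x_N\rangle$.
\end{proof}

\begin{example}
The expansion in step i) begins with $W=P_0+P_1P_0+P_1^2P_0+P_2P_0^2+\cdots$.
Setting $v_n=b_n-a_n$, its coefficient of $\lambda^3$ is
$$
(a\backslash b)_3=v_3-2a_1v_2-3a_2v_1+4a_1^2v_1-a_1v_1^2 .
$$
Writing $-a_1v_1^2=a_1^2v_1-a_1b_1v_1$, we find the value of $\delta_l(x_3)$
given after Def.~\ref{def-FdB}.
\end{example}

\begin{remark}
In the arXiv version of \cite{FS}, the theorem gives $(a\backslash b)_n$ as
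$\mu\,(a\sqcup b)\,\delta_l(x_n)$, followed by an expansion in which the sum
starts at $\ell=2$ and the labels are shifted by one place. That expansion is
misprinted, since it omits the term $-2a_1(b_1-a_1)$ of $(a\backslash b)_2$.
Formula (\ref{left-division}) is $\mu\,(a\sqcup b)\,\delta_l(x_n)$ for the
codivision $\delta_l$ defined there.
\end{remark}

\subsection{Properties of the inverse and of the Lagrange coefficients}

We conclude with two results of \cite[\S\S 5.4--5.5]{FS} which now follow at
once.

\begin{corollary}
Every $b\in\Diff(A)$ has a two-sided inverse
$b^{-1}=b\backslash\lambda=\lambda/b$, and $a/b=a\circ b^{-1}$ for any
$a\in\Diff(A)$.
\end{corollary}

\begin{proof}
Step ii) above shows that $a/b=a\circ(b\backslash\lambda)$. Taking $a=\lambda$
gives $\lambda/b=b\backslash\lambda$.
\end{proof}

\begin{corollary}
\label{cor-recurrences}
For any $\ell\geq1$ and any positive integers $n_1,\dots,n_{\ell+1}$, we have
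\begin{align*}
&\sum_{i=0}^{\ell}(-1)^i\binom{n_1+\cdots+n_{i+1}+1}{\ell-i}\,
d_i(n_1,\dots,n_i)=0,
\\
&\sum_{i=0}^{\ell}(-1)^{\ell-i}\binom{n_1+1}{i}\,
d_{\ell-i}(n_1+\cdots+n_{i+1},n_{i+2},\dots,n_\ell)=0 .
\end{align*}
\end{corollary}

\begin{proof}
Take $\F=\mathbb{Q}$ and $n=n_1+\cdots+n_{\ell+1}$. By (\ref{composition}) and
(\ref{right-division}), the two sums are the coefficients of the word
$x_{n_1}y_{n_2}\cdots y_{n_{\ell+1}}$ in $\big((x/y)\circ y\big)_n$ and in
$\big((x\circ y)/y\big)_n$ respectively. Both of these elements equal $x_n$.
\end{proof}

\end{document}
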